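# A short proof of the restricted mean value theorems on Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Dewan proved three theorems giving conditions under which a function with the restricted mean value property on a Riemannian manifold is harmonic. We deduce all three, at full strength, from one elementary maximum principle. The proofs use no Brownian motion, horoballs, barrier constructions or limits of balls. The method also allows arbitrary relatively compact neighbourhoods in place of balls.

## 1. The theorems and their history

Let $D$ be a domain (a connected open set) in a Riemannian manifold. A real function $u\in C(D)$ has the *restricted mean value property* (RMVP) if every $x\in D$ is the centre of a geodesic ball $B_x=B(x,\rho(x))$, with $0<\rho(x)<\operatorname{inj}(x)$ and $\overline{B_x}\subset D$, such that
$$u(x)=\int_{\partial B_x}u\,d\mu_{x,B_x}.$$
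Here $\mu_{x,B_x}$ is the harmonic measure of $B_x$ at $x$. No regularity of $\rho$ is assumed.

The following are Theorems 1.2, 1.4 and 1.3 of Biswas and Dewan [BD], in that order.

**Theorem A.** *Let $D$ be a precompact domain with nonempty smooth boundary. Let $u\in C(D)$ be bounded and have the RMVP. If $\lim_{z\to\xi}u(z)$ exists for almost every $\xi\in\partial D$ with respect to surface measure, then $u$ is harmonic.*

**Theorem B.** *Let $M$ be a complete, simply connected manifold of dimension at least $2$, with sectional curvature $-b^2\le K_M\le-a^2<0$. Let $u\in C(M)$ be bounded and have the RMVP. If $\lim_{z\to\xi}u(z)$ exists for almost every point $\xi$ of the boundary at infinity with respect to the harmonic measures, then $u$ is harmonic.*

For the third theorem, let $D$ be as in Theorem A and put
$$d(x)=d(x,\partial D),\qquad r_D=\sup_{x\in D} d(x),\qquad r(x)=1-\frac{d(x)}{2r_D}.$$
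Let $\delta(r,\varepsilon;u)$ be the largest number such that $|u(z)-u(y)|\le\varepsilon$ whenever $d(z)\ge(1-r)r_D$ and $d(z,y)\le\delta(r,\varepsilon;u)$.

**Theorem C.** *Let $\kappa,\tau\in(0,1)$, and let $\varepsilon:(0,(1-\tau)r_D]\to(0,\infty)$ be continuous, with $\varepsilon(s)\to0$ as $s\to0$. Let $u\in C(D)$, not necessarily bounded, have the RMVP. Suppose that $\rho(x)\le\kappa\,d(x)$ for all $x$, and that*
$$\rho(x)\le\delta\big(r(x),\varepsilon(d(x));u\big)\quad\text{whenever } d(x)<(1-\tau)r_D .$$
*Then $u$ is harmonic.*

In Theorems A and C, [BD] also assumes that $d(x)<\operatorname{inj}(x)$ for all $x\in D$. We do not need this.

### Previous work

The case of functions continuous on the closure of a bounded Euclidean domain goes back to Volterra and Kellogg [K]. For regular domains it has a well-known short proof: subtract the solution of the Dirichlet problem and consider a maximum point nearest the boundary. See Burckel [B], or [Ku, §3.1]. Veselý [V] studied the RMVP in axiomatic potential theory. Boundedness alone does not imply harmonicity, even in the disc, as Hansen and Nadirashvili showed [HN].

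Fenton [F] proved the prototypes of Theorems A and C in the unit disc. The only earlier proof of Theorems A–C that I know is that of [BD], which follows Fenton's scheme. It takes the supremum $v$ and the infimum $w$ of a family of harmonic extensions of $u$. It shows that these extrema are attained, that $v$ and $w$ are continuous and respectively subharmonic and superharmonic, and that they have the right boundary behaviour. It then concludes that $v=w$.

This takes twelve lemmas. They include concentration of harmonic measure on varying domains, convergence of Poisson integrals by way of Brownian exit times and, for Theorem B, potential theory on horoballs. Dewan's later work on nontangential limits with restricted radii [D] relies on the same machinery.

### What is new

The contribution is a much shorter proof of Theorems A–C. It compares $u$ directly with solutions of the Dirichlet problem, so $v$ and $w$ are never constructed. It gives two more general statements.

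* Theorem 1 contains both A and B. It holds for every metrizable compactification on which the Dirichlet problem is solvable.
* Theorem 2 is a quantitative estimate for the distance from $u$ to a harmonic function. It implies C.

The ingredients are classical. The lemma in Section 3 is a variant of the maximum-set argument just recalled, with a finite covering in place of the nearest point. Comparison with upper and lower solutions is the idea of the Perron–Wiener–Brelot method, and we use the usual Baire–Hausdorff approximation of a semicontinuous function.

## 2. Standard facts

We write $V\Subset D$ if $V$ has compact closure in $D$. We write $\mathcal H(V)$ for the functions continuous on $\overline V$ and harmonic in $V$.

We use the weak and strong maximum principles for harmonic functions, and the fact that locally uniform limits of harmonic functions are harmonic [GT]. We also use the following two facts.

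**(D1)** On a precompact domain with nonempty smooth boundary, the Dirichlet problem is solvable for all continuous boundary data. The harmonic measures are absolutely continuous with respect to surface measure, their density being the Poisson kernel. See [T, Ch. 5] and [Au, Ch. 4].

**(D2)** Let $M$ be as in Theorem B, and let $\overline M$ be its compactification by the boundary at infinity, which is homeomorphic to a closed ball. Every continuous function on $\partial M$ extends continuously to $\overline M$ and harmonically to $M$ (Anderson [A], Sullivan [S]).

These solvability results are already needed to state the theorems, since they define the harmonic measures.

By the definition of harmonic measure, the RMVP implies the following condition.

> **(R)** For every $x\in D$ there are an open set $B_x$ with $x\in B_x\Subset D$ and a function $h_x\in\mathcal H(B_x)$ such that $h_x=u$ on $\partial B_x\cup\{x\}$.

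In (R), the set $B_x$ need not be a ball. If $u$ satisfies (R), so does $-u$, with the same sets.

From now on, $D$ is any connected, noncompact Riemannian manifold, not necessarily complete. This includes the domains in Theorems A and C and the manifold in Theorem B.

## 3. The maximum principle

**Lemma.** *Let $g\in C(D)$, and suppose that $\{g\ge c\}$ is compact for every $c>0$. Suppose that for each $x$ with $g(x)>0$ there are an open neighbourhood $V_x\Subset D$ of $x$ and a function $k_x\in\mathcal H(V_x)$ such that*
$$k_x(x)=g(x),\qquad k_x\le g\ \text{ on }\partial V_x .$$
*Then $g\le0$.*

*Proof.* Otherwise $g$ attains a maximum $m>0$, and $K=\{g=m\}$ is compact.

Let $x\in K$. We may replace $V_x$ by its component containing $x$, whose boundary is contained in $\partial V_x$. Since $k_x\le m$ on $\partial V_x$ and $k_x(x)=m$, the strong maximum principle gives $k_x\equiv m$. Hence $g\ge m$ on $\partial V_x$, that is, $\partial V_x\subset K$.

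Cover $K$ by finitely many sets $V_{x_i}$ with $x_i\in K$, and let $U\Subset D$ be their union. Then
$$\partial U\subset\bigcup_i\partial V_{x_i}\subset K\subset U .$$
So $U$ is nonempty, open and compact. This is impossible, because $D$ is connected and noncompact. ∎

## 4. Proof of Theorems A and B

Let $\overline D$ be a compact metrizable space containing $D$ as a dense open subset, and put $\partial D=\overline D\setminus D$. Assume that every $f\in C(\partial D)$ has an extension $Hf\in C(\overline D)$ that is harmonic in $D$. The harmonic measures are the probability measures $\mu_x$ defined by $Hf(x)=\int f\,d\mu_x$.

**Theorem 1.** *Let $u\in C(D)$ be bounded and satisfy (R). Suppose that $u_\xi=\lim_{z\to\xi}u(z)$ exists for all $\xi\in\partial D$ outside a set that is null for every $\mu_x$. Then $u$ is harmonic, and $u(x)=\int u_\xi\,d\mu_x(\xi)$.*

*Proof.* Fix a metric $\sigma$ inducing the topology of $\overline D$, and put
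$$f_n(\xi)=\sup_{z\in D}\big(u(z)-n\,\sigma(z,\xi)\big),\qquad \xi\in\partial D .$$
Each $f_n$ is $n$-Lipschitz. Since $u$ is bounded, $f_n(\xi)$ decreases to $\limsup_{z\to\xi}u(z)$ as $n\to\infty$.

The function $g=u-Hf_n$ therefore has upper limit at most $0$ at every point of $\partial D$. So for $c>0$ the set $\{g\ge c\}$ is closed in $\overline D$, hence compact. The Lemma applies with $V_x=B_x$ and $k_x=h_x-Hf_n$, and gives $u\le Hf_n$. By bounded convergence,
$$u(x)\le\lim_{n\to\infty}Hf_n(x)=\int u_\xi\,d\mu_x(\xi).\tag{1}$$

Applying (1) to $-u$ shows that equality holds. Thus the harmonic functions $Hf_n$ decrease to the continuous function $u$. By Dini's theorem the convergence is locally uniform, so $u$ is harmonic. ∎

**Proof of Theorem A.** Take $\overline D$ to be the closure of $D$. By (D1), the Dirichlet problem is solvable and sets of surface measure zero are null for every $\mu_x$. Apply Theorem 1. ∎

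**Proof of Theorem B.** By (D2), Theorem 1 applies with $D=M$ and $\overline D=\overline M$. ∎

## 5. Proof of Theorem C

Write $\operatorname{osc}_E u=\sup_E u-\inf_E u$.

**Theorem 2.** *Let $u\in C(D)$ satisfy (R). Let $\Omega\Subset D$ be open, and let $h\in\mathcal H(\Omega)$ equal $u$ on $\partial\Omega$. Let $\eta\ge0$, and suppose that $\operatorname{osc}_{\overline{B_x}}u\le\eta$ whenever $\overline{B_x}$ meets $\partial\Omega$. Then $|u-h|\le\eta$ in $\Omega$.*

*Proof.* Put $g=\max(u-h-\eta,\,0)$ on $\overline\Omega$ and $g=0$ elsewhere. Then $g$ is continuous with compact support.

If $g(x)>0$, then $x\in\Omega$, and we take
$$V_x=B_x\cap\Omega,\qquad k_x=h_x-h-\eta .$$
By (R), $k_x(x)=g(x)$. A point $y\in\partial V_x$ belongs to $\overline{B_x}\cap\overline\Omega$, and lies on $\partial B_x$ or on $\partial\Omega$.

* If $y\in\partial B_x$, then $k_x(y)=u(y)-h(y)-\eta\le g(y)$.
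* If $y\in\partial\Omega$, then $\overline{B_x}$ meets $\partial\Omega$, so
$$k_x(y)=h_x(y)-u(y)-\eta\le\max_{\partial B_x}u-u(y)-\eta\le0=g(y).$$

The Lemma gives $g\le0$, so $u-h\le\eta$ in $\Omega$. The same argument applies to $-u$ and $-h$. ∎

**Proof of Theorem C.** Since $(1-r(x))r_D=d(x)/2\le d(x)$, the hypothesis on $\rho$ and the definition of $\delta$ give
$$|u-u(x)|\le\varepsilon(d(x))\ \text{ on }\overline{B_x}\qquad\text{whenever } d(x)<(1-\tau)r_D.\tag{2}$$

For small $t>0$, the set $\Omega_t=\{x\in D:d(x)>t\}\Subset D$ is a domain with smooth boundary, by the tubular neighbourhood theorem. By (D1) there is $u_t\in\mathcal H(\Omega_t)$ equal to $u$ on $\partial\Omega_t$.

If $\overline{B_x}$ meets $\partial\Omega_t$, then $d(x)\le t+\rho(x)\le t+\kappa\,d(x)$, so $d(x)\le t/(1-\kappa)$. Hence, for small $t$, (2) applies to all such $x$, and Theorem 2 gives
$$\sup_{\Omega_t}|u-u_t|\le2\sup_{0<s\le t/(1-\kappa)}\varepsilon(s).$$
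As $t\to0$, the right side tends to $0$ and the sets $\Omega_t$ exhaust $D$. So $u$ is a locally uniform limit of harmonic functions, and is harmonic. ∎

## 6. A further consequence

Biswas and Dewan ask for analogues of Theorem B beyond strictly negative curvature, in particular for harmonic manifolds of purely exponential volume growth [BD, §7(2)]. In the proof above, curvature enters only through (D2). Theorem B therefore holds on every Hadamard manifold whose Dirichlet problem at infinity is solvable.

Knieper and Peyerimhoff [KP, Part 2] proved that the Dirichlet problem at infinity is solvable on every noncompact, simply connected harmonic manifold of purely exponential volume growth. By Theorem 1, the conclusion of Theorem B holds on these manifolds too, including the Damek–Ricci spaces, with no restriction on the radii. This complements Dewan's theorem [D] for the nonpositively curved ones, which assumes only nontangential limits but requires bounded radii.
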